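# An order-theoretic form of the Baker–Moore conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker and Moore conjecture that an L-space knot has no essential $n$-string tangle decomposition. This is known for $n=1$ and, through immersed curves, for $n=2$. We prove the counterpart for left orders for every $n$: if a knot has an essential tangle decomposition, then its peripheral subgroup lies in a proper relatively convex subgroup, and every slope is weakly order-detected. Consequently, a hyperbolic counterexample to the Baker–Moore conjecture would disprove the L-space conjecture.

---

Knot Floer homology can be drawn as an immersed curve. Kotelskiy, Watson, and Zibrowius [KWZ] show how this curve yields the bordered invariant of the knot exterior, and how connected sum becomes a pairing of curves. The exterior is *Floer simple*, meaning that it has more than one L-space filling, exactly when the knot or its mirror is an L-space knot.

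Such knots are expected to resist decomposition along spheres. An *essential $n$-string tangle decomposition* of $K\subset S^3$ is a sphere that meets $K$ transversely in $2n$ points and meets the exterior in an incompressible surface that is not boundary-parallel. Baker and Moore [BM] conjecture that L-space knots have none. Krcatovich [Kr] proved this for $n=1$. Lidman, Moore, and Zibrowius [LMZ] proved it for $n=2$, using the classification of tangle invariants by curves on the four-punctured sphere. No such classification is available for larger $n$.

The L-space conjecture [BGW] suggests a parallel question. A subgroup $C\le G$ is *relatively convex* if $G/C$ has a $G$-invariant linear order. A left order on a knot group divides the peripheral subgroup $\mathbb Z^2$ along a line, and the slopes of these lines are called *weakly order-detected*. Boyer and Clay conjecture that a knot exterior is Floer simple if and only if some slope is not weakly order-detected [BC, Conjecture 1.8]. On this side of the correspondence we can treat all $n$.

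**Theorem 1.** *Suppose that $K\subset S^3$ has an essential $n$-string tangle decomposition for some $n\ge1$. Then the peripheral subgroup lies in a proper relatively convex subgroup of the knot group, and every slope is weakly order-detected. If $K$ is hyperbolic, then the peripheral subgroup is itself relatively convex.*

The main step concerns one tangle at a time.

**Theorem 2.** *Let $S$ be the punctured sphere of an essential tangle decomposition, and let $A$ be the exterior of either tangle. Then $\pi_1S$ is relatively convex in $\pi_1A$.*

We cut $A$ into polyhedra by a sutured hierarchy in which $S$ acts as a mirror. On each polyhedron, tautness turns into Hall's marriage condition, and this gives a circular order on the pieces of $S$. These orders can be glued. Because $S$ is planar, the result unwinds to a linear order. The algebra is in Section 1, the hierarchy in Section 2, and the orders in Section 3. Both theorems are proved in Section 4.

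**Remark.** We do not prove the Baker–Moore conjecture in its Floer-theoretic form. Theorem 1 shows that it follows from the conjecture of Boyer and Clay. For hyperbolic knots it follows from the L-space conjecture itself, as we show in Section 6:

**Theorem 3.** *Let $K$ and $K'$ be hyperbolic knots with essential tangle decompositions. Every manifold obtained by gluing their exteriors has left-orderable fundamental group. If $K$ is an L-space knot, then some irreducible L-space has left-orderable fundamental group.*

## 1 Algebraic objects

We begin with the statement that will join the two tangles.

**Proposition 4.** *Let $G$ act on a tree, preserving its bipartition and a system of linear orders on the sets of edges at each vertex. Suppose that $P\le G$ acts on a line $L$ in the tree by translations, not all trivial. Then $G$ acts on a linearly ordered set with a point whose stabilizer contains $P$ and fixes an end of $L$.*

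*Proof.* Write $p(x)\in\mathbb Z/2$ for the class of a vertex $x$. For edges $e,f$ at $x$, let $\operatorname{sgn}(e,f)$ be $1$, $0$ or $-1$ according as $e>f$, $e=f$ or $e<f$.

Fix a function $\varepsilon\colon\mathbb Z\to\{\pm1\}$. A *labelling* is an integer-valued function $y$ on the edges such that each vertex $x$ has an edge $e_x$ with $y(e_x)\equiv p(x)$ modulo $2$ and
$$y(e)=y(e_x)+\varepsilon(y(e_x))\operatorname{sgn}(e,e_x)\qquad\text{for all edges $e$ at $x$.}\tag{1}$$
By parity, $e_x$ is determined by $y$, and each edge equals $e_x$ for exactly one of its endpoints. The group $G$ permutes the labellings.

We claim that any two labellings $y,y'$ are comparable pointwise. First consider the edges at one vertex $x$, and put $j=y(e_x)$ and $j'=y'(e'_x)$. If $j<j'$, then $y\le j+1\le j'-1\le y'$ on these edges. If $j=j'$, comparability holds because $\operatorname{sgn}(e,f)$ is monotone in $f$. In both cases, if $y$ and $y'$ differ on some edge at $x$, then they differ on $e_x$.

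If the claim fails, there is a path of edges $f_0,\dots,f_k$ without backtracking such that $y-y'$ has opposite signs on $f_0$ and $f_k$ and vanishes in between. By the previous paragraph $k\ge2$, and $f_1$ is not distinguished at its initial vertex. So it is distinguished at its terminal vertex, for both labellings. By (1), the labellings agree on $f_2$, which is again distinguished at its terminal vertex. Continuing, they agree on $f_k$, a contradiction.

It remains to choose $\varepsilon$ so that $P$ fixes a labelling. Number the edges of $L$ consecutively as $e_i$, and put $s_i=\operatorname{sgn}(e_i,e_{i-1})$. The least positive translation $m$ in $P$ is even and is a period of $(s_i)$. Put $s=s_1+\dots+s_m$. Choose $\varepsilon$ constant on $j<0$ with $\varepsilon s\ge0$, and constant on $j\geq 0$ with $\varepsilon s\le0$.

Each map $j\mapsto j+\varepsilon(j)s_i$ is non-decreasing on each parity class. So is their composite $u$ over $i=1,\dots,m$, which preserves parity. We have $u(j)\ge j$ for $j\ll0$ and $u(j)\le j$ for $j\gg0$. Hence $u$ has a fixed point in each parity class.

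This gives an $m$-periodic solution of (1) along $L$, in which $e_{i-1}$ is distinguished at the vertex it shares with $e_i$. It extends uniquely away from $L$, so the extension is fixed by $P$. From every vertex, the distinguished edges lead to the negative end of $L$. The stabilizer of the labelling therefore fixes that end. ∎

Next we need to glue circular orders. A *cut* of a non-empty circularly ordered set is a linear order that induces the circular order. When the set is enlarged, each new element determines a cut. A subgroup $C$ is *root-closed* if $h^k\in C$ with $k\neq0$ implies $h\in C$. Consider the following condition on a group.

$(*)$ *It is torsion-free, every element lies in a maximal cyclic subgroup, and every finitely generated non-cyclic subgroup maps onto $\mathbb Z^2$.*

This condition passes to subgroups. A group satisfying $(*)$ is left-orderable by the Burns–Hale theorem. Its maximal cyclic subgroups are relatively convex by the relative version of that theorem due to Antolín, Dicks, and Šunić [ADS].

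**Lemma 5.** *Let a group $H$ satisfying $(*)$ act on a set $D$ with root-closed stabilizers. Suppose that $H$ preserves a partition of $D$ into linearly ordered blocks, and that block stabilizers are cyclic. Then the orders on the blocks extend to an invariant linear order on $D$.*

*Proof.* Orbits of blocks may be placed in any order, so assume that there is one orbit. Let $I$ be a block with stabilizer $\langle g\rangle$. If $g=1$, use a left order on $H$.

Otherwise write $g=h^k$, where $k\geq1$ and $\langle h\rangle$ is maximal cyclic. An invariant order on $H/\langle h\rangle$ reduces us to the case $H=\langle h\rangle$, and we may assume $k>1$. Then $g$ fixes no point of $I$, since $h$ would fix that point too.

The convex hulls of the $g$-orbits partition $I$. In each hull choose a half-open fundamental interval $J$ for $g$. Place the sets $h^iJ$ in increasing order of $i$ if $g$ moves the hull upward, and in decreasing order otherwise. Finally, order the resulting unions as their hulls are ordered in $I$. ∎

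**Lemma 6.** *Let $\Gamma$ act on an oriented tree $T$, with vertex groups $\Gamma_x$ satisfying $(*)$. Let $\Gamma$ also act on a set $\mathcal V$, with root-closed stabilizers. Suppose that we are given the following, equivariantly.*

1. *There are non-empty circularly ordered subsets $\mathcal V_x$ covering $\mathcal V$, such that $\{x: v\in\mathcal V_x\}$ spans a subtree for each $v$.*
2. *For each edge $xy$, there is a circular order on $\mathcal V_x\cup\mathcal V_y$ extending both orders.*

*Suppose also that for adjacent $x,y$, the stabilizer in $\Gamma_x\cap\Gamma_y$ of any cut of $\mathcal V_x$ is cyclic. Then all these orders extend to an invariant circular order on $\mathcal V$.*

*Item (2) can always be supplied on edges where $\mathcal V_x\cap\mathcal V_y$ is non-empty and the two orders agree on it.*

*Proof.* For the last statement, orient the edge from $x$ to $y$. At each cut of the intersection, put the elements from $\mathcal V_x$ before those from $\mathcal V_y$.

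Let $C_x^k$ be the union of the $\mathcal V_{x'}$ with $d(x,x')\le k$. By (1), $C_x^{k+1}$ is the disjoint union of $C_x^k$ and the sets $C_y^k\smallsetminus C_x^k$, where $y$ runs over the neighbours of $x$. Also
$$C_x^{k+1}\cap C_y^{k+1}=C_x^k\cup C_y^k .$$

Suppose that we have equivariant orders on the sets $C_x^k\cup C_y^k$, agreeing on each $C_x^k$. For a cut $\kappa$ of $C_x^k$, the elements of $C_y^k\smallsetminus C_x^k$ at $\kappa$ form a linearly ordered block. Its stabilizer in $\Gamma_x$ fixes $y$ and a cut of $\mathcal V_x$, so it is cyclic.

Apply Lemma 5 to the stabilizer of $\kappa$ in $\Gamma_x$, for one pair $(x,\kappa)$ in each orbit. This orders the sets $C_x^{k+1}$ equivariantly. Adjacent orders agree on their intersection, so the first paragraph orders $C_x^{k+1}\cup C_y^{k+1}$. Now take the union over $k$. ∎

## 2 Geometric objects

We use Gabai's sutured manifolds [Ga]. A sutured manifold $(W,\gamma)$ is *taut* if it is irreducible and $R_\pm$ are incompressible and norm-minimizing in $H_2(W,\gamma)$. Decomposition along a product disk or an incompressible product annulus preserves tautness in both directions [Ga, Sch]. Such a disk is *essential* if it does not cut off a product ball. Such an annulus is *essential* if it is not parallel to a suture. If there are no essential ones, $W$ is *reduced*.

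We need the following result of [Ga, Section 4], in the form recorded in [FK, AZ].

**Gabai's complexity theorem.** *Connected taut sutured manifolds have a complexity $c$, with values in a well-ordered set, with the following property. Let $W'$ be a component of a taut decomposition of $W$ along a connected surface. Then $c(W')\le c(W)$. The inequality is strict if $W$ is reduced and not a product and the surface is non-zero in $H_2(W,\partial W)$.*

A *mirrored manifold* is a compact oriented $3$-manifold $N$ whose boundary is divided into subsurfaces $R_+$, $R_-$ and $V$. We require that $R_+\cap R_-$ consist of arcs ending on $V$, called *edges*, and that every component of $N$ and of $R_\pm$ meet $V$. We co-orient $R_+$ outward and $R_-$ inward.

The double $DN$ along $V$ is then a sutured manifold with a reflection $\sigma$. Its sutures are the doubled edges. When decomposing, we thicken sutures to annuli and edges to bands. We call $N$ *taut* if $DN$ is. In that case $N$ is irreducible, and $V$ and $R_\pm$ are incompressible.

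Let $N$ be connected and taut. In its universal cover, we call the lifts of components of $V$ *vertices*, and the lifts of components of $R_\pm$ *faces*.

$(\dagger)$ *A face meets a vertex in at most one component.*

Indeed, an arc in the face joining two such components would double to a loop that is essential in $DR_\pm$ and trivial in $DN$.

A face is an oriented, simply connected surface. By $(\dagger)$, the vertices that meet it therefore have a *natural* circular order.

A *marked disk* is a disk component of $V$ that meets exactly two ends of edges. It is a product disk in $DN$, so inserting one on an edge preserves tautness. We use two kinds of decomposition.

**(I)** Let $F\subset N$ be an oriented surface, each component of which meets $V$. Suppose that $\partial F\smallsetminus V$ consists of arcs in $R_\pm$ that are not parallel into $V$, and of cores of edge bands, oriented like the edges. Cutting along $F$ gives a mirrored manifold $N'$, and $DN'$ is the decomposition of $DN$ along $DF$.

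**(II)** Cut $N$ along an incompressible annulus from $R_+$ to $R_-$. Put a marked disk on each of the two new closed sutures.

The following is Gabai's existence argument, carried out symmetrically.

**Lemma 7.** *If $N$ is connected, taut and not a ball, then it has a taut decomposition of type (I) along a surface dual to a non-zero class in $H^1(N)$.*

*Proof.* Since $\partial N$ has positive genus, some $\phi\in H^1(N)$ is non-zero on $\partial N$. In each component of $R_\pm$, choose arcs with ends on $V$ that cut the component into a single disk. Let $\eta\subset R_+\cup R_-$ be a neighbourhood of these arcs and of the edges. The annuli $D\eta$ are incompressible in $DN$.

The complement of $\eta\cup V$ in $\partial N$ consists of disks, so $\phi$ is dual to a class in $H_2(N,\eta\cup V)$. Let $z\in H_2(DN,D\eta)$ be its double, and let $r=[DR_+]=[DR_-]$. Write $x$ for the Thurston seminorm on this group. The integers $x(z+kr)-kx(r)$ are non-increasing in $k$ and bounded below by $-x(z)$. So for large $k$,
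$$x(z+(k+1)r)=x(z+kr)+x(r).\tag{2}$$

Take an incompressible norm-minimizing surface $\Sigma$ in the class $z+kr$, with no sphere components, whose boundary consists of coherently oriented cores of $D\eta$. For large $k$, the cores in the sutures are oriented like the sutures. Remove trivial circles of $\Sigma\cap V$.

The doubles of $\Sigma\cap N$ and of $\Sigma\cap\sigma N$ both represent $z+kr$. They have no sphere or disk components, and their Euler characteristics average to $\chi(\Sigma)$. Hence both are norm-minimizing.

Put $F=\Sigma\cap N$. Discard its closed components, and its annuli that double to compressible tori. The dual class still restricts to $\phi$ on $\partial N$. The surface $DF$ is incompressible, so $DN'$ is irreducible.

Pushed into $DN$, the surface $DR'_\pm$ is the double-curve sum of $DF$ and $DR_\pm$. By (2) it is norm-minimizing there, and hence also in $DN'$. Its boundary curves are essential, so only a torus component could compress.

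By the choice of arcs, every piece of a component of $R_\pm$ that is cut by $F$ borders a new edge. So a closed component of $DR'_\pm$ is a component of $DF$ or of $DR_\pm$, and is incompressible. ∎

Let $W(N)$ be the result of decomposing $DN$ along those components of $V$ that are product disks or product annuli. It is unchanged when marked disks are inserted. The reflection acts on $W(N)$, and its fixed set $V_0$ consists of the remaining components of $V$. If $V_0$ is empty, we keep only one of the two copies of $N$.

For connected taut $N$, define the *complexity* to be the lexicographically ordered triple
$$\big(c(W),\ -\chi(R_+(W)),\ h(W)\big),\qquad W=W(N).$$
Here $h(W)$ is the largest number of disjoint, non-parallel essential product annuli. It is finite by Kneser–Haken finiteness.

An essential product disk lowers the second entry on each resulting component. An essential product annulus does not raise the second entry, and it lowers the third. Inessential ones only split off trivial products.

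**Lemma 8.** *Let $N$ be connected, taut and not a ball, and suppose that no component of $V$ is a product annulus. After inserting marked disks, $N$ has a taut decomposition of type (I) or (II) into components of smaller complexity.*

*Proof.* Suppose first that $W=W(N)$ is reduced. It is not a ball, so it is not a product. Take $F$ from Lemma 7.

For a disk in $V$, half the number of edge ends minus one is additive under cutting along $F$. Tautness excludes pieces with no edge ends. So $F$ cuts marked disks into marked disks.

It follows that the two decompositions commute. That is, $DF$ gives a decomposing surface in $W$, after we push inessential arcs out of the sutures and drop trivial disks, and the result is $DN'$ decomposed along product disks. Some component of this surface is homologically non-trivial. Decomposing along that component first, Gabai's theorem shows that $c$ drops.

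Now suppose that $W$ is not reduced. It suffices to find a surface $E$ in the half $N\subset W$, of one of the following kinds, such that a component of $E\cup\sigma E$ is essential.

- (a) A quadrilateral from $R_+$ to $R_-$ whose other two sides lie on $V_0$ or on sutures.
- (b) An annulus from $R_+$ to $R_-$.
- (c) An annulus from a closed suture of $W$ to $V_0$, oriented like that suture.

In (c), the double becomes a product annulus when its ends are slid off the sutures, and this does not change the decomposition. Kind (b) is of type (II). Kinds (a) and (c) are of type (I), once we put marked disks where the sides of (a) meet sutures. In each case $W(N')$ is obtained from $W$ by product decompositions, the first of which is essential.

Choose an essential product disk or annulus $D$ that meets $V_0$ in as few components as possible. If it misses $V_0$, we are done. There are no trivial circles of intersection. An outermost arc with both ends on $R_+$, or both on $R_-$, would cut off a half-disk. The double of that half-disk is boundary-parallel by tautness, so the arc could be removed. Thus $D\cap V_0$ consists of spanning arcs or of core circles.

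*Spanning arcs.* Each piece of $D$, reflected into $N$ if necessary, is of kind (a). If its double is inessential, then the piece is parallel to a rectangle in $V_0$ or in a suture. The first alternative contradicts minimality. Suppose that the second holds for all pieces. The parallelisms of adjacent pieces match, because no component of $V_0$ is a product disk. Then $D$ is inessential. So some piece has an essential double.

*Core circles.* Let $D_+$ and $D_-$ be the end pieces of $D$. Let $c_\pm\subset R_\pm$ be the boundary curves of $D$, reflected into $N$ if necessary. Folding $D$ into $N$ shows that $c_+$ and $c_-$ are homotopic there. So they cobound an embedded annulus of kind (b) [SW]. We may assume that it is inessential. Since $V_0$ contains no product annulus, both $c_\pm$ are then parallel in $R_\pm$ to one closed suture $s$ in $N$.

Sliding their ends onto $s$ or $\sigma s$ turns $D_\pm$ into annuli of kind (c). We may assume that their doubles are inessential too. The double of $D_\pm$ is then parallel to an annular component $B_\pm$ of $R(W)$ that lies between $s$ and $\sigma s$.

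If $B_+\subset R_+$ or $B_-\subset R_-$, we can push that end piece across $V_0$, against minimality. Otherwise $B_+\cup B_-$ is a boundary torus with exactly two sutures. Being disjoint, $D_+$ and $D_-$ wind around this torus in the same direction. A half turn of the torus unwinds both across $V_0$, and interchanges the roles of the two ends. The new product annulus is not boundary-parallel and has fewer intersections with $V_0$. This again contradicts minimality. ∎

## 3 Ordering the vertices

Call a connected taut mirrored manifold *ordered* if its vertices have a $\pi_1N$-invariant circular order that restricts to the natural order on each face.

**Lemma 9.** *A taut mirrored ball is ordered.*

*Proof.* The vertices, edges and faces form a cell decomposition of $S^2$. If some face has only one edge, then $DN$ is a ball and there is one vertex. Otherwise every edge joins distinct vertices, by $(\dagger)$.

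Let $\mathcal F_\pm$ be the sets of faces in $R_\pm$, and let $\mathcal E$ be the set of edges. The oriented boundary of every face is a directed cycle of edges. We have
$$\chi(DR_\pm)=2|\mathcal F_\pm|-|\mathcal E|,$$
so tautness gives $|\mathcal F_+|=|\mathcal F_-|$. The dual graph is connected and bipartite.

Let $\mathcal B\subsetneq\mathcal F_+$ be non-empty, and let $\mathcal W\subset\mathcal F_-$ be its set of neighbours. We claim that $|\mathcal W|>|\mathcal B|$.

Consider the subsurface of $\partial N$ formed by the faces in $\mathcal B\cup\mathcal W$. The edges on its boundary are exactly the edges of $\mathcal W$ that are not edges of $\mathcal B$. They are coherently oriented along each boundary curve. By connectivity, the number $q$ of boundary curves that contain an edge is positive.

Span these $q$ curves by disjoint disks in $N$. Add the faces in $\mathcal B$ and in $\mathcal F_-\smallsetminus\mathcal W$. The resulting surface has each edge in its boundary exactly once, with the correct orientation. Its double has no spheres or disks. It is homologous to $DR_+$, because $H_2(N,V)=0$. Tautness now gives
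$$2\big(|\mathcal B|+|\mathcal F_-|-|\mathcal W|+q\big)-|\mathcal E|\le 2|\mathcal F_+|-|\mathcal E|,$$
which proves the claim.

By Hall's theorem, every edge of the dual graph lies in a perfect matching. Averaging the perfect matchings gives weights $\theta_e>0$ that sum to $1$ around each face.

Thus $\theta$ is a cocycle on $S^2$ with values in $\mathbb R/\mathbb Z$. It is the coboundary of a map from the vertices to $\mathbb R/\mathbb Z$. This map sends the vertices of each face to distinct points in their natural order. A small perturbation makes it injective. ∎

**Example.** Colour the faces of an octahedron alternately. One can take $\theta_e=1/3$ on every edge. The three pairs of opposite vertices go to three points of the circle, and the perturbation separates each pair.

**Lemma 10.** *Let $N$ be connected and taut, with root-closed vertex stabilizers. Let $N'$ be a taut decomposition of type (I) or (II). Then the components of $N'$ have root-closed vertex stabilizers. If they are ordered and their fundamental groups satisfy $(*)$, then $N$ is ordered.*

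*Proof.* Let $T$ be the tree dual to the lifts of the decomposing surface $F$. For a vertex $x$ of $T$, let $\mathcal V_x$ be the set of vertices of the corresponding piece.

*Type (I).* Each lifted arc of $\partial F\smallsetminus V$ joins distinct vertices. Together with $(\dagger)$ for $N'$, this shows that a vertex of a piece meets an adjacent lift $\widetilde F$ at most once.

So the tree of pieces of any vertex of $N$ maps to $T$ locally injectively, and hence injectively. We may therefore regard $\mathcal V_x$ as a subset of the vertex set $\mathcal V$ of $N$. This proves the first assertion, and condition (1) of Lemma 6.

Let $\widetilde F$ be dual to the edge $xy$. Then $\mathcal V_x\cap\mathcal V_y$ is the non-empty set of vertices meeting $\widetilde F$. On each side, $\widetilde F$ is part of a face and has the orientation of that face. So both orders restrict to the natural order of $\widetilde F$.

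The stabilizer in $\pi_1F$ of a cut of this order is cyclic. This is clear if the component of $F$ is a disk or an annulus. Otherwise give it a hyperbolic metric with geodesic boundary. The cut determines a point on the boundary circle of the compactification of $\widetilde F$, and point stabilizers in a torsion-free Fuchsian group are cyclic. Lemma 6 now orders $\mathcal V$.

A face of $N$ is a tree of pieces glued along arcs. Each piece lies in a face of $N'$, so it is naturally ordered. Adjacent pieces share the two endpoints $v,w$ of an arc. Their remaining vertices lie in the intervals $(v,w)$ and $(w,v)$ respectively. By induction over finite subtrees, the whole face is naturally ordered.

*Type (II).* The sets $\mathcal V_x$ are disjoint. The old vertex stabilizers are unchanged, the new ones are trivial, and the edge groups of $T$ are cyclic.

Each lift of a new suture carries a monotone sequence of marked disks. This determines the cut of $\mathcal V_x$ immediately after the sequence. For an edge $xy$, open $\mathcal V_x$ and $\mathcal V_y$ at these cuts and concatenate them. Now apply Lemma 6.

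A face of $N$ is a tree of faces of $N'$ glued along lines. Distinct lines in one such face give distinct cuts of its vertex set, and each neighbouring face is inserted at the corresponding cut. So the order is natural once the new marked disks are forgotten. ∎

**Proposition 11.** *Let $N$ be connected and taut, with root-closed vertex stabilizers. If every infinite-index subgroup of $\pi_1N$ satisfies $(*)$, then $N$ is ordered.*

*Proof.* Suppose first that $\pi_1N$ itself satisfies $(*)$, and induct on complexity. Balls are covered by Lemma 9.

If a component of $V$ is a product annulus, split off its collar by a decomposition of type (II). The collar is ordered, since its two faces have the same vertices in the same order. The other piece has the same complexity as $N$. By Lemma 10, we may therefore assume that $V$ contains no product annulus. Lemmas 8 and 10 complete the induction.

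In general, decompose once using Lemma 7. The groups of the pieces lie in the kernel of a non-zero homomorphism to $\mathbb Z$, so they satisfy $(*)$. Apply the first case and Lemma 10. ∎

## 4 The proofs of Theorems 1 and 2

Let $S$ and $A$ be as in Theorem 2. The manifold $A$ is irreducible, and $\partial A\smallsetminus S$ consists of $n$ annuli. The group $\pi_1A$ is not cyclic and is not equal to $\pi_1S$. For $n\geq2$ this follows from Euler characteristics, and for $n=1$ it holds because the strand is knotted.

Take $V=S$, let $R_+$ be the annuli, and let $R_-$ be empty. Then $DA$ is irreducible, has toroidal boundary, and is not a solid torus. So $A$ is a taut mirrored manifold.

**Lemma 12.** *The subgroup $\pi_1S$ is root-closed in $\pi_1A$.*

*Proof.* Suppose that $h\notin\pi_1S$ and $g=h^k\in\pi_1S$ with $k\neq0$. In $\pi_1DA$, the element $g$ commutes with $h$ and with $\sigma(h)$, and these two do not commute. By Jaco and Shalen [JS, Chapter VI], a non-abelian centralizer is carried by a Seifert piece $Z$ of $DA$. Isotope $Z$ so that $S\cap Z$ is horizontal or vertical.

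The axis of $h\sigma(h)^{-1}$ in the tree dual to $S$ contains the edge fixed by $\pi_1S$. So $h$ is carried by a component $Z_0$ of $Z\cap A$. Moreover, $g$ is carried by a component of $Z_0\cap S$ that does not carry $h$.

In the horizontal case, $Z_0$ must be a twisted $I$-bundle. In the vertical case, it must have an exceptional fibre. Either way, $A$ contains a solid torus that meets $S$ in an annulus winding at least twice around it. The core of this annulus bounds a disk in the ball on the other side of the tangle sphere. This gives a punctured non-trivial lens space in $S^3$, which is impossible. ∎

*Proof of Theorem 2.* We first find an invariant circular order on the lifts of $S$.

Cut $A$ along a maximal family of disjoint, non-parallel incompressible tori in its interior. When $n=1$, the family includes a boundary-parallel torus. By Thurston's hyperbolization theorem, the piece containing $S$ is $T^2\times I$ or has hyperbolic interior. Each other piece is hyperbolic or Seifert fibred. For each piece, let $V$ consist of the cutting tori in its boundary, together with $S$ where present.

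Proposition 11 applies to $T^2\times I$ and to the hyperbolic pieces. They are taut for the same reason that $A$ is. Their vertex stabilizers are root-closed, by Lemma 12 and because maximal parabolic subgroups are root-closed. A finitely generated non-cyclic subgroup of infinite index is $\mathbb Z^2$, or has a compact core with a boundary component of genus at least two. In either case it maps onto $\mathbb Z^2$, and $(*)$ follows.

Each remaining piece lies in $S^3$, so it is fibred over an orientable hyperbolic orbifold. The lifts of its boundary tori correspond to the boundary lines of the universal cover of that orbifold. They too have an invariant circular order.

Take the tree dual to the lifted tori, and attach a leaf for each lift of $S$. We have circularly ordered the edges at every vertex. Ordering each triple of leaves at the centre of its tripod gives an invariant circular order on $\pi_1A/\pi_1S$.

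Now unwrap this circular order to a linear order on $\mathbb Z\times(\pi_1A/\pi_1S)$. The lifts of the elements of $\pi_1A$ form a central extension by $\mathbb Z$. This extension splits over $\pi_1S$: take the lifts that fix a chosen point $b$ above the base coset. The obstruction to extending the splitting is a class $e\in H^2(A,S)$.

The surface $\partial A$ is obtained from $S$ by adding, for each strand, one $1$-cell and one $2$-cell. The $2$-cell conjugates the meridian at one end of the strand to the meridian at the other. This relation holds for the chosen lifts, because an element has at most one lift with a fixed point. So the splitting extends over $\partial A$, and $e$ comes from $H^2(A,\partial A)$.

By duality, the map $H^2(A,\partial A)\to H^2(A,S)$ is the map
$$H_1(A)\to H_1(A,\partial A\smallsetminus S).$$
This is zero, because meridians generate $H_1(A)$. Hence the splitting extends over $\pi_1A$. The orbit of $b$ is linearly ordered and has stabilizer exactly $\pi_1S$. ∎

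*Proof of Theorem 1.* The knot group is an amalgam $G=\pi_1A*_{\pi_1S}\pi_1B$, and it fixes no end of its Bass–Serre tree. By Theorem 2, the edges at each vertex have invariant linear orders.

Let $P=\langle\mu,\lambda\rangle$ be the peripheral subgroup. The boundary plane that it preserves meets a sequence of lifts of $S$. Consecutive lifts are distinct by $(\dagger)$, so they form a line in the tree. The meridian $\mu$ fixes this line, and $\lambda$ translates it by $2n$.

Proposition 4 gives a relatively convex subgroup $C\supset P$ that fixes an end of the line. In particular $C\ne G$. Since $G$ is left-orderable, there is a left order on $G$ in which $C$ is convex, and $P$ is not cofinal in this order. Boyer and Clay show that if some slope is not weakly order-detected, then $P$ is cofinal in every left order [BC, Theorem 1.7]. So every slope is weakly order-detected.

Suppose now that $K$ is hyperbolic, and let $P$ fix $\infty\in\partial\mathbb H^3$. The surface $S$ is separating, and by Lemma 12 it does not bound a twisted $I$-bundle. So it is geometrically finite, by the theorem of Bonahon and Thurston. Apart from $\infty$, its limit set $\Lambda$ therefore lies in a strip parallel to $\mu$.

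If $g\in C$, then $g\mu g^{-1}$ fixes all edges sufficiently far along one end of the line. Its fixed point $g\infty$ thus lies in $\lambda^i\Lambda$ for infinitely many $i$. Hence $g\infty=\infty$ and $g\in P$. ∎

## 5 Comments on generalizations and related work

The orders in Proposition 11 are circular, and its proof makes no use of planarity. The tangle sphere enters in Lemma 12 and in the vanishing of $e$. For a meridional surface of positive genus, meridians no longer generate $H_1(A)$, and our argument gives no linear order. Some hypothesis is also needed in the last sentence of Theorem 1. For a cable knot, the cabling slope has a root outside $P$, so $P$ is not relatively convex.

Several ideas used here have precedents. Lackenby [La] converts sutured hierarchies of cusped manifolds into ideal triangulations. Calegari and Dunfield [CD] obtain circular orders from foliations and laminations. Lifting circle actions in order to detect slopes is central to the work of Boyer, Gordon, and Hu on toroidal manifolds [BGH]. Lemma 6 is in the spirit of the amalgamation theorem of Bludov and Glass [BG]. Proposition 4 complements the theorem of [ADS] that vertex groups are relatively convex under the same hypothesis. It should also be compared with the relative stackings of Chen and Lodha [CL], which give a prescribed word in a free product a fixed point. For certain families of knots with Conway spheres, Wang [Wa] constructs left-orderable fillings from real representations.

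For $n\le2$, Theorem 1 combines with [Kr, LMZ] to verify the conjecture of Boyer and Clay for all knots with an essential $n$-string decomposition. For larger $n$, what remains of the Baker–Moore conjecture is a statement that does not mention tangles: the peripheral subgroup of an L-space knot should be cofinal in every left order.

## 6 The proof of Theorem 3

Let $M$ and $M'$ be the two exteriors. By Theorem 1, the peripheral subgroup is relatively convex in both knot groups. In an amalgam over a subgroup that is relatively convex in both factors, each factor is relatively convex [ADS]. Since $\pi_1M$ is left-orderable, so is $\pi_1(M\cup_fM')$ for every gluing map $f$.

Now suppose that $K$ is an L-space knot. The slopes of the L-space fillings of $M$ include all rational points of an open interval $U$ in the circle of slopes. We use the gluing theorem that Hanselman, Rasmussen, and Watson prove with immersed curves [HRW]. It says that a union along an incompressible torus is an L-space if and only if every slope lies in the interior of the set of L-space slopes of at least one side.

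Choose a hyperbolic element of $SL_2(\mathbb Z)$ with its attracting slope in $U$ and its repelling slope in $f_0(U)$, where $f_0$ is any orientation-reversing gluing. Compose $f_0$ with a large power of this element. The resulting map $f$ sends the complement of $U$ into $U$. Then $M\cup_fM$ is an irreducible L-space, and its fundamental group is left-orderable. ∎
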